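\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\X}{\mathscr{S}}
\newcommand{\slope}{|\partial^- f|}
\newcommand{\cms}[2]{\mathrm{CMS}_{#1}([0,#2);u_0)}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}

\title{A short proof of the transformation theorem for $p$-gradient flows in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimoyama proved that, for a convex or semi-convex function on a complete metric space, an explicit change of time turns a $p$-curve of maximal slope into a $p'$-curve of maximal slope. We deduce this theorem from one substitution in an integral and one application of H\"older's inequality. The proof uses neither the convexity of the function along the flow nor an upper bound for the slope, and it removes two restrictions on the exponents. We also recover the uniqueness results, and we obtain the regularizing effects for all exponents.
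\end{abstract}

\tableofcontents

\section{Introduction}
The aim of this note is an elementary proof that gradient flows with different exponents in a metric space differ only by a change of time.

A $p$-gradient flow of a function $f$ is the metric counterpart of a solution of $\|u'\|^{p-2}u'=-\nabla f(u)$. The notion goes back to \cite{DMT80,MST89} for $p=2$, and the standard reference is \cite{AGS08}. Exponents $p\ne2$ correspond to doubly nonlinear equations \cite{RMS08}.

For $p=2$, Muratori and Savar\'e \cite[Theorem~4.2]{MS20} proved uniqueness whenever $f$ generates a flow in the sense of the evolution variational inequality. Shimoyama \cite{Shi24} carried uniqueness over to other exponents by transforming $p$-flows into $p'$-flows. That proof, the only one we know, first establishes the regularity of the flow and then uses it to justify the change of time. We show that the change of time does not need this regularity.

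\subsection*{Results}
Throughout, $(\X,d)$ is a complete metric space, $f\colon\X\to(-\infty,+\infty]$ is lower semicontinuous, and $u_0\in D(f)\coloneqq\{f<+\infty\}$. The exponents $p,p',p_0$ lie in $(1,+\infty)$, and $q,q',q_0$ are their respective conjugates. The \emph{local slope} is
\[
\slope(v)\coloneqq\limsup_{w\to v}\frac{(f(v)-f(w))^+}{d(v,w)}\qquad(v\in D(f)).
\]
It is $0$ at a point of $D(f)$ isolated in $\X$, and $+\infty$ outside $D(f)$. A point of slope zero is called \emph{critical}. For a curve $u$ on $[0,a)$, $0<a\le+\infty$, we put
\[
g_u\coloneqq\slope\circ u,
\]
and $u(a)$ stands for $\lim_{t\uparrow a}u(t)$ when this limit exists. We use the definitions of \cite{Shi24}.

\begin{dfn}[$p$-curves of maximal slope]\label{def:cms}
The set $\cms{p}{a}$ consists of the locally absolutely continuous curves $u\colon[0,a)\to\X$ such that $u(0)=u_0$, $f\circ u$ is non-increasing, and
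\begin{equation}\label{eq:cms}
(f\circ u)'\le-\frac1p|u'|^p-\frac1q g_u^q\quad\text{a.e. on }[0,a).
\end{equation}
Here $|u'|(t)\coloneqq\lim_{r\to t}d(u(r),u(t))/|r-t|$.
\end{dfn}

\begin{dfn}[$(p_0,\lambda)$-convexity]\label{def:convex}
Let $\lambda\in\mathbb R$. The function $f$ is \emph{$(p_0,\lambda)$-convex} if any $v,w\in\X$ are joined by a curve $(\gamma_t)_{t\in[0,1]}$ with $d(v,\gamma_t)\le t\,d(v,w)$ and
\[
f(\gamma_t)\le(1-t)f(v)+tf(w)-\lambda t(1-\psi(t))\,d^{p_0}(v,w).
\]
Here $\psi\colon[0,1]\to[0,1]$ is a fixed function with $\psi(t)\to0$ as $t\downarrow0$ and $\psi(\theta)<1$ for some $\theta\in(0,1)$. We write $\lambda^-\coloneqq\max\{-\lambda,0\}$.
\end{dfn}

For $u\in\cms{p}{a}$ let
\[
T_u\coloneqq\inf\big(\{t\in[0,a)\mid g_u(t)=0\}\cup\{a\}\big)
\]
be the first time at which $u$ meets a critical point. For $t\in[0,T_u]$ and $s\ge0$ set
\begin{equation}\label{eq:clock}
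\begin{gathered}
\bs_{p\to p'}(t)\coloneqq\int_0^t g_u^{\,q-q'},\qquad
S_{p\to p'}\coloneqq\bs_{p\to p'}(T_u),\\
\bt_{p\to p'}(s)\coloneqq\bs_{p\to p'}^{-1}\big(\min\{s,S_{p\to p'}\}\big).
\end{gathered}
\end{equation}

\begin{thm}[Parameter transformation]\label{thm:main}
Let $f$ be $(p_0,\lambda)$-convex, $p,p'\in(1,+\infty)$ and $u\in\cms{p}{+\infty}$. If $\lambda<0$, assume moreover that $p\le p_0$ and that at least one of the following holds:
\[
\text{\rm(a) } S_{p\to p'}=+\infty;\qquad
\text{\rm(b) } T_u<+\infty;\qquad
\text{\rm(c) } u(+\infty)\text{ exists}.
\]
Then \eqref{eq:clock} defines a continuous non-decreasing map $\bt_{p\to p'}\colon[0,+\infty)\to[0,T_u]$, and
\begin{enumerate}
\item $u_{p'}\coloneqq u\circ\bt_{p\to p'}$ is well defined and lies in $\cms{p'}{+\infty}$;
\item for given $f,p,p'$, the map $\bt_{p\to p'}$ depends only on $u$;
\item $u=u_{p'}\circ\bt_{p'\to p}$, where $\bt_{p'\to p}$ is the map associated with $u_{p'}$.
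\end{enumerate}
\end{thm}

This contains both transformation theorems \cite[Theorems~1.3 and~1.4]{Shi24}. For $\lambda<0$, the latter also assumes $p_0\ge2$ and $p'\le p_0$.

Our objects are the same as those of \cite{Shi24}. By Corollary~\ref{cor:ends}(i), $T_u$ equals the time $T_u^*=\sup\{t\mid g_u(t)>0\}$ used there, with $\sup\emptyset=0$. By Lemma~\ref{lem:integral}, $g_u^{q-q'}$ agrees a.e.\ on $[0,T_u)$ with the integrand $|u'|^{1-pq'/(qp')}$ used there. The word ``non-increasing'' in the two cited statements is a misprint, since the map constructed in their proofs is non-decreasing.

The next two statements contain \cite[Corollaries~1.5 and~1.6]{Shi24}.

\begin{cor}[Uniqueness; the case $\lambda\ge0$]\label{cor:convex}
Let $f$ be $(p_0,\lambda)$-convex with $\lambda\ge0$. Then $u\mapsto u_{p'}$ is a bijection from $\cms{p}{+\infty}$ onto $\cms{p'}{+\infty}$ for all $p,p'$. Hence unique existence for one exponent implies unique existence for all of them.
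\end{cor}

\begin{cor}[Uniqueness; the case $\lambda<0$]\label{cor:semiconvex}
Let $f$ be $(p_0,\lambda)$-convex with $\lambda<0$, and let $p,p'\in(1,p_0]$. Assume that $\cms{p}{a}$ has exactly one element for every $a\in(0,+\infty]$, and let $u$ be the element for $a=+\infty$. Put $S^*\coloneqq+\infty$ if one of {\rm(a)--(c)} holds, and $S^*\coloneqq S_{p\to p'}$ otherwise. Then $\cms{p'}{a}$ is empty for $a>S^*$, and for $a\le S^*$ its only element is $u\circ\bt_{p\to p'}|_{[0,a)}$.
\end{cor}

Regularity plays no part in the results above, but it follows from the same estimate.

\begin{thm}[Regularizing effects]\label{thm:reg}
Let $f$ be $(p_0,\lambda)$-convex and $u\in\cms{p}{a}$, with arbitrary $p,p_0\in(1,+\infty)$ and $\lambda\in\mathbb R$.
\begin{enumerate}
\item On $(0,a)$, $g_u$ is locally bounded, and $u$ and $f\circ u$ are locally Lipschitz.
\item The function $g_u\colon[0,a)\to[0,+\infty]$ is right continuous, and it is non-increasing if $\lambda\ge0$. At every $t\in[0,a)$ with $g_u(t)<+\infty$, the right derivative of $f\circ u$ and the right metric derivative of $u$ exist, and
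\[
-(f\circ u)'_+(t)=g_u(t)\,|u'_+|(t)=|u'_+|^p(t)=g_u^q(t).
\]
\item If $\lambda\ge0$ and $0\le r<t<a$, then
\[
g_u^q(t)\le\frac{f(u(r))-\inf f}{t-r},\qquad
\frac1q g_u^q(t)\le\frac{f(u(r))-f_{t-r}(u(r))}{t-r},
\]
where $f_h(v)\coloneqq\inf_w\{f(w)+d^p(v,w)/(ph^{p-1})\}$.
\item If $\lambda>0$, then $f$ has a unique minimizer $\bar u$, and for $t\in(0,a)$
\[
\lambda d^{p_0}(u(t),\bar u)\le f(u(t))-f(\bar u)\le\frac{g_u^{q_0}(t)}{q_0\lambda^{q_0/p_0}}.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.7]{Shi24}. For $\lambda<0$, that theorem assumes $p_0\ge2$ and $p\le p_0$, and gives right continuity only along a set of full measure. Earlier results of this kind include \cite{MST89} for $p=2$, \cite[Theorem~2.4.15]{AGS08} and \cite[Theorem~3.5]{MS20}. Part (iv) is standard \cite{AGS08,OZ22}.

\subsection*{Plan of proofs}
Theorem~\ref{thm:main} comes from two observations.
\begin{enumerate}
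\item A $p$-curve of maximal slope is characterized by two inequalities in which time enters only through $g_u^{q-1}dt$ and $g_u^q\,dt$ (Lemma~\ref{lem:integral}). The substitution $ds=g_u^{q-q'}dt$ turns these measures into $g_u^{q'-1}ds$ and $g_u^{q'}ds$, and so it produces a $p'$-curve (Lemma~\ref{lem:change}).
\item H\"older's inequality bounds the length of an arc in terms of the slope at its initial point (Lemma~\ref{lem:length}). This one bound shows that the flow stops at a critical point and that, for $\lambda\ge0$, it cannot escape in finite time.
\end{enumerate}

The proof in \cite{Shi24} passes to arc length, proves that $f$ is semi-convex in that parameter, and deduces an upper bound for the slope (items 3.3--3.6 there). These facts make the change of time locally bi-Lipschitz for the chain rule, and they control the flow at infinity. The two observations replace all of these steps. They also make it unnecessary to know that the slope is a strong upper gradient, or to treat four cases according to the finiteness of $T_u$ and $S_{p\to p'}$.

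Several ingredients are not new. From \cite{Shi24} we keep the formula for the change of time, the lower bound for the slope by semicontinuity, and the argument for stopping at a critical point. Lemma~\ref{lem:length} is the computation of \cite[Proposition~3.1]{Shi24}, carried out at an arbitrary point instead of a critical one. Reparametrization with the slope as a weight is a familiar device; see \cite[Section~2]{Pet07} and \cite[Section~2.2]{RSSS19}. For Theorem~\ref{thm:reg}, a monotone quantity (Lemma~\ref{lem:slope}) replaces the convexity lemma of \cite{Shi24}, and the remaining deductions follow \cite{AGS08,Shi24}.

\section{Preliminaries}
From now on $f$ is $(p_0,\lambda)$-convex. Beyond real analysis in one variable, we use one fact without proof: for a locally absolutely continuous curve $u$, the metric derivative $|u'|$ exists a.e., is locally integrable, and satisfies $d(u(r),u(t))\le\int_r^t|u'|$ \cite[Theorem~1.1.2]{AGS08}. The two lemmas of this section are standard, and we include their proofs.

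\subsection{Local slope of a \texorpdfstring{$(p_0,\lambda)$}{(p0,lambda)}-convex function}
For the first lemma, compare \cite[Theorem~2.4.9]{AGS08} and \cite[Theorem~4.8]{OZ22}.

\begin{lem}\label{lem:global}
If $\slope(v)<+\infty$, then
\begin{equation}\label{eq:global}
f(v)\le f(w)+\slope(v)\,d(v,w)-\lambda d^{p_0}(v,w)\quad\text{for all }w\in\X.
\end{equation}
Moreover, $\slope$ is lower semicontinuous.
\end{lem}

\begin{proof}
Let $w\in D(f)$ and $C>\slope(v)$, and take $\gamma$ from Definition~\ref{def:convex}. For small $t>0$,
\[
t\big(f(v)-f(w)\big)+\lambda t(1-\psi(t))\,d^{p_0}(v,w)\le f(v)-f(\gamma_t)\le Ct\,d(v,w).
\]
Divide by $t$, then let $t\downarrow0$ and $C\downarrow\slope(v)$. This gives \eqref{eq:global}.

If $v_n\to v$ and $\slope(v_n)\le C<+\infty$, then \eqref{eq:global} and the lower semicontinuity of $f$ give $f(v)\le f(w)+Cd(v,w)-\lambda d^{p_0}(v,w)$ for all $w$. Hence $v\in D(f)$ and, since $p_0>1$, $\slope(v)\le C$.
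\end{proof}

In particular, $g_u$ is lower semicontinuous for every continuous curve $u$. Its zero set is therefore closed, so $u(T_u)$ is critical whenever $T_u<a$.

\subsection{Integral form of \texorpdfstring{$p$}{p}-curves of maximal slope}
For $p=2$, the following description is essentially the early one of \cite{DMT80,MST89}.

\begin{lem}\label{lem:integral}
A continuous curve $u\colon[0,a)\to\X$ with $u(0)=u_0$ lies in $\cms{p}{a}$ if and only if, for all $0\le r\le t<a$,
\begin{equation}\label{eq:integral}
d(u(r),u(t))\le\int_r^t g_u^{q-1}
\qquad\text{and}\qquad
f(u(t))+\int_r^t g_u^q\le f(u(r)).
\end{equation}
In that case $g_u\in L^q_{loc}([0,a))$ and $|u'|=g_u^{q-1}$ a.e.
\end{lem}

\begin{proof}
Let $u\in\cms{p}{a}$. By \eqref{eq:cms}, $g_u$ is finite a.e., and the definition of the slope gives
\[
\frac1p|u'|^p+\frac1q g_u^q\le-(f\circ u)'\le g_u|u'|\quad\text{a.e.}
\]
So equality holds in Young's inequality, whence $|u'|=g_u^{q-1}$ and $-(f\circ u)'=g_u^q$ a.e. Integration gives \eqref{eq:integral}, because $\int_r^t(-\varphi')\le\varphi(r)-\varphi(t)$ for every non-increasing real function $\varphi$.

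Conversely, the second inequality in \eqref{eq:integral} shows that $f\circ u$ is finite and non-increasing and that $g_u\in L^q_{loc}([0,a))$. The first then shows that $u$ is locally absolutely continuous. Differentiating both gives $|u'|^p\le g_u^q\le-(f\circ u)'$ a.e., which implies \eqref{eq:cms}.
\end{proof}

\section{A length bound along \texorpdfstring{$p$}{p}-curves of maximal slope}
Let $u\in\cms{p}{a}$. For $0\le r<t<a$, denote the two integrals in \eqref{eq:integral} by
\[
\ell=\ell(r,t)\coloneqq\int_r^t g_u^{q-1},\qquad E=E(r,t)\coloneqq\int_r^t g_u^q.
\]
Thus $\ell$ is the length of $u|_{[r,t]}$.

\begin{lem}[Length bound]\label{lem:length}
If $g_u(r)<+\infty$, then
\begin{equation}\label{eq:length}
\frac{\ell^p}{(t-r)^{p-1}}\le E\le f(u(r))-f(u(t))\le g_u(r)\,\ell+\lambda^-\ell^{p_0}.
\end{equation}
\end{lem}

\begin{proof}
The first inequality is H\"older's, since $(q-1)p=q$. The second is part of \eqref{eq:integral}. The third follows from \eqref{eq:global} and $d(u(r),u(t))\le\ell$.
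\end{proof}

\begin{cor}[End of the curve]\label{cor:ends}
Let $u\in\cms{p}{a}$.
\begin{enumerate}
\item If $\lambda\ge0$ or $p\le p_0$, then $u$ is constant on $[T_u,a)$.
\item If $\lambda\ge0$ and $a<+\infty$, then $u(a)$ exists.
\item If $a=+\infty$ and $u(+\infty)$ exists, then this point is critical.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Otherwise there is a largest $r\in[T_u,a)$ such that $u$ is constant on $[T_u,r]$. Then $g_u(r)=0$ and $\ell(r,t)>0$ for all $t>r$, so \eqref{eq:length} gives
\[
1\le\lambda^-(t-r)^{p-1}\ell(r,t)^{p_0-p}.
\]
The right-hand side vanishes if $\lambda\ge0$, and it tends to $0$ as $t\downarrow r$ if $p\le p_0$. This is impossible.

(ii) Fix $r$ with $g_u(r)<+\infty$. By \eqref{eq:length}, $\ell(r,t)\le(a-r)\,g_u^{q-1}(r)$ for all $t\in(r,a)$. So $u|_{[r,a)}$ has finite length, and the limit exists by completeness.

(iii) By \eqref{eq:integral} and the lower semicontinuity of $f$,
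\[
\int_0^{+\infty}g_u^q\le f(u_0)-f(u(+\infty))<+\infty.
\]
Hence $\slope(u(+\infty))\le\liminf_{t\to+\infty}g_u(t)=0$.
\end{proof}

\section{Proofs of main theorems}
We first change time up to $T_u$. Closed intervals are taken in $[0,+\infty]$.

\begin{lem}[Change of time]\label{lem:change}
Let $u\in\cms{p}{a}$ with $T\coloneqq T_u>0$, and write $\bs\coloneqq\bs_{p\to p'}$ and $S\coloneqq S_{p\to p'}$. Then $\bs\colon[0,T]\to[0,S]$ is an increasing homeomorphism, and $v\coloneqq u\circ\bs^{-1}|_{[0,S)}$ lies in $\cms{p'}{S}$. Moreover $T_v=S$, and the map $\bs_{p'\to p}$ associated with $v$ is $\bs^{-1}$.
\end{lem}

\begin{proof}
On each compact subinterval of $[0,T)$, the positive lower semicontinuous function $g_u$ is at least some $c>0$. As $g_u$ is finite a.e., we have $0<g_u^{q-q'}\le c^{-q'}g_u^q$ a.e.\ there, and $g_u^q$ is integrable there. So $\bs$ is finite, continuous and strictly increasing on $[0,T)$. It is continuous at $T$ by monotone convergence.

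The image of the measure $g_u^{q-q'}dt$ under $\bs$ is Lebesgue measure on $[0,S)$, because the two agree on intervals. Since $g_v\circ\bs=g_u$, it follows that
\begin{equation}\label{eq:subst}
\int_{\bs(r)}^{\bs(t)}g_v^{\,q'-\beta}=\int_r^t g_u^{\,q-\beta}
\qquad(\beta\in\mathbb R,\ 0\le r\le t\le T).
\end{equation}
With $\beta=1$ and $\beta=0$, this turns \eqref{eq:integral} for $u$ and $q$ into \eqref{eq:integral} for $v$ and $q'$. Hence $v\in\cms{p'}{S}$, and $T_v=S$ because $g_v>0$. With $\beta=q$ and $r=0$, it reads $\bs_{p'\to p}(\bs(t))=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:ends}(i), $u$ is constant on $[T_u,+\infty)$. If $T_u=0$, then $u$ rests at the critical point $u_0$, both changes of time vanish identically, and the theorem is clear. So let $T_u>0$, and let $T,S,\bs,v$ be as in Lemma~\ref{lem:change}. That lemma shows that $\bt_{p\to p'}$ is well defined, continuous and non-decreasing. Statement (ii) is evident from \eqref{eq:clock}.

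(i) If $S=+\infty$, then $u_{p'}=v$ and we are done. Let $S<+\infty$. The point $u(T)=v(S)$ exists: for $\lambda<0$ this is (b) or (c), and for $\lambda\ge0$ it is Corollary~\ref{cor:ends}(ii) applied to the \emph{new} curve $v$. This point is critical, by the definition of $T$ if $T<+\infty$ and by Corollary~\ref{cor:ends}(iii) otherwise. Thus $u_{p'}$ is the continuous curve that follows $v$ and then rests at a critical point.

The inequalities \eqref{eq:integral} for $u_{p'}$ and $q'$ hold on $[0,S)$. They extend to $[0,S]$ by the continuity of the curve and the lower semicontinuity of $f$, and they are trivial on $[S,+\infty)$. Adding them across $S$ gives them on $[0,+\infty)$, and Lemma~\ref{lem:integral} yields (i).

(iii) We have seen that $T_{u_{p'}}=S$. Lemma~\ref{lem:change} then gives $S_{p'\to p}=T$ and $\bt_{p'\to p}(t)=\bs(\min\{t,T\})$. Therefore
\[
u_{p'}(\bt_{p'\to p}(t))=u(\min\{t,T\})=u(t)\qquad(t\ge0).
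\]
When $T<+\infty=S$, this formula involves $u_{p'}(+\infty)$, which exists and equals $u(T)$ because $u$ is continuous at $T$. In particular, $u_{p'}$ again satisfies one of (a)--(c).
\end{proof}

The transformation theorem is now proved. For the regularizing effects we need one more consequence of \eqref{eq:length}.

\begin{lem}[Growth of the slope]\label{lem:slope}
For $u\in\cms{p}{a}$ and $0\le r<t<a$,
\begin{equation}\label{eq:slope}
g_u(t)\le g_u(r)+q_0\lambda^-\ell(r,t)^{p_0-1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $t$; we may assume $g_u(t)>0$. By lower semicontinuity, $\ell(r,t)>0$ for all $r<t$. As a function of $r$,
\[
\Phi\coloneqq\frac E\ell+\frac{\lambda^-}{p_0-1}\,\ell^{p_0-1}
\]
is locally absolutely continuous on $[0,t)$, and \eqref{eq:length} gives
\[
\Phi'=\frac{g_u^{q-1}}{\ell^2}\big(E-g_u\ell-\lambda^-\ell^{p_0}\big)\le0\quad\text{a.e.}
\]
Since $E/\ell\ge\inf_{[r,t]}g_u$, lower semicontinuity also gives $\lim_{r\uparrow t}\Phi(r)\ge g_u(t)$. Hence $g_u(t)\le\Phi(r)$ for all $r<t$. By \eqref{eq:length} again, $\Phi(r)$ is at most the right-hand side of \eqref{eq:slope}.
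\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) There are arbitrarily small $r$ with $g_u(r)<+\infty$. So \eqref{eq:slope} bounds $g_u$ by a constant $M$ on any given compact subinterval of $(0,a)$. There $\ell(r,t)\le M^{q-1}(t-r)$, and the Lipschitz bounds follow from \eqref{eq:integral} and \eqref{eq:length}.

(ii) By \eqref{eq:slope}, $\limsup_{t\downarrow r}g_u(t)\le g_u(r)$, and $g_u$ is non-increasing if $\lambda\ge0$. Lower semicontinuity then gives right continuity. Now let $g_u(r)<+\infty$ and $t\downarrow r$. Then $\ell/(t-r)\to g_u^{q-1}(r)$ and $E/(t-r)\to g_u^q(r)$. By \eqref{eq:global} and \eqref{eq:integral},
\[
E\le f(u(r))-f(u(t))\le g_u(r)\,d(u(r),u(t))+\lambda^-\ell^{p_0}\le g_u(r)\,\ell+\lambda^-\ell^{p_0}.
\]
After division by $t-r$, both ends tend to $g_u^q(r)$. Thus $(f\circ u)'_+(r)=-g_u^q(r)$ and, if $g_u(r)>0$, $|u'_+|(r)=g_u^{q-1}(r)$. If $g_u(r)=0$, the last equality follows from $d(u(r),u(t))\le\ell$.

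(iii) As $g_u$ is non-increasing, $(t-r)g_u^q(t)\le E\le f(u(r))-f(u(t))$. This gives the first estimate. The second follows because, by H\"older's inequality,
\[
\frac Eq=E-\frac Ep\le f(u(r))-f(u(t))-\frac{d^p(u(r),u(t))}{p(t-r)^{p-1}}.
\]

(iv) Let $w\in\X$ and $\delta\coloneqq d(u(t),w)$. By \eqref{eq:global} and Young's inequality,
\[
f(u(t))-f(w)\le g_u(t)\,\delta-\frac\lambda{p_0}\delta^{p_0}\le\frac{g_u^{q_0}(t)}{q_0\lambda^{q_0/p_0}}.
\]
This gives $\inf f>-\infty$ and the upper bound. Definition~\ref{def:convex} yields
\[
\lambda\theta(1-\psi(\theta))\,d^{p_0}(v,w)\le\max\{f(v),f(w)\}-\inf f\qquad(v,w\in\X).
\]
So minimizing sequences are Cauchy, and there is exactly one minimizer $\bar u$. It is critical, and \eqref{eq:global} with $v=\bar u$ is the lower bound.
\end{proof}

\section{Canonical bijections and uniqueness}
\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Apply Theorem~\ref{thm:main} to $(p,p')$ and to $(p',p)$. By (iii), the two resulting maps are inverse to each other.
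\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semiconvex}]
If $u_0$ is critical, then $S^*=+\infty$, and the constant curve is the only $p'$-curve by Corollary~\ref{cor:ends}(i). Assume that $u_0$ is not critical, and write $\bs$ and $S$ for the objects $\bs_{p\to p'}$ and $S_{p\to p'}$ of $u$. By Theorem~\ref{thm:main} or Lemma~\ref{lem:change}, $v\coloneqq u\circ\bt_{p\to p'}|_{[0,S^*)}$ lies in $\cms{p'}{S^*}$. It remains to show that every $w\in\cms{p'}{a}$ is a restriction of $v$.

Let $\sigma$ be the map $\bs_{p'\to p}$ of $w$, and let $b\coloneqq\sigma(T_w)$. By Lemma~\ref{lem:change}, $w\circ\sigma^{-1}$ lies in $\cms{p}{b}$ and meets no critical point. By assumption it equals $u|_{[0,b)}$, so $b\le T_u$. The last assertion of Lemma~\ref{lem:change} gives $\bs=\sigma^{-1}$ on $[0,b]$. Hence $T_w\le S$ and $w=v$ on $[0,T_w)$.

If $T_w=a$, we are done. Otherwise $w(T_w)$ is critical. Since $v$ is continuous and meets no critical point before time $S$, this forces $T_w=S$. Then $u(T_u)=w(T_w)$ exists, so $S^*=+\infty$. From time $S$ on, $v$ is constant by definition and $w$ is constant by Corollary~\ref{cor:ends}(i). Thus $w=v$ on $[0,a)$.
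\end{proof}

\begin{rem}
For $\lambda<0$, one can omit neither the alternative (a)--(c) in Theorem~\ref{thm:main} nor the condition $p'\le p_0$ in Corollary~\ref{cor:semiconvex}. The function $-|x|^2/2$ on Euclidean space shows this; see \cite[Examples~4.2 and~5.4]{Shi24}.
\end{rem}

\end{document}
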